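\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{times}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cwd}{\mathit{cwd}}
\newcommand{\lcwd}{\mathit{lcwd}}
\newcommand{\rwd}{\mathit{rwd}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\adj}{\mathrm{adj}}

\title{Well-quasi-ordering implies sublinear clique-width,\\ and no better bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We determine how fast clique-width can grow in a hereditary class of graphs that is well-quasi-ordered by induced subgraphs. In every such class the $n$-vertex graphs have clique-width $o(n)$. Conversely, for every function $f(n)=o(n)$ there is such a class in which clique-width reaches $f(n)$ for all large $n$. This is the optimal quantitative form of a theorem of Lozin, Razgon and Zamaraev, whose class has unbounded but only logarithmic clique-width.
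\end{abstract}

\section{Introduction}

Well-quasi-ordering ({\sc wqo}) by induced subgraphs and bounded clique-width are two ways for a hereditary class of graphs to be well structured. Daligault, Rao and Thomass\'e \cite{DRT10} asked whether the first property implies the second. Lozin, Razgon and Zamaraev \cite{LRZ15} showed that it does not, by means of the class now known as the \emph{power graphs}. Dawar and Sankaran \cite{DS} later proved that this is a minimal hereditary class of unbounded clique-width. The implication does hold under a stronger hypothesis: Duron, M\"ahlmann and Toru\'nczyk \cite{DMT26} recently proved that clique-width is bounded in every hereditary class that remains {\sc wqo} when its vertices are labelled with two labels.

Without labels, it is natural to ask how badly the implication can fail. In the power graphs it fails only slightly, because their clique-width is at most logarithmic in the number of vertices \cite{LRZ18}. We know of no {\sc wqo} hereditary class in the literature where faster growth has been shown, and of no general upper bound of smaller order than the trivial one, the number of vertices. In this paper we close the gap. Clique-width in a {\sc wqo} hereditary class can exceed any prescribed sublinear function, and it is always sublinear.

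The lower bound is obtained by refining the cliques of the power graphs so that they encode subdivided expanders. Its proof adapts the parity argument and the use of Higman's lemma from \cite{LRZ15}. Most of the work goes into the upper bound. We show that a minimal counterexample has a Ramsey property for vertex colourings, and that all its graphs extend to highly connected ones. From these two facts we produce an infinite antichain. As in the last step of \cite{DMT26}, a witness of connectivity is played against a long sequence of layers of small rank. Here, however, no labels are available to mark the ends of the witness.

Section~\ref{mainres} describes the construction and states the theorem. Sections~\ref{seclower} and~\ref{secwqo} prove the lower bound, and Sections~\ref{secweb} and~\ref{secupper} the upper bound. The width parameters and well-quasi-orders are defined where they are first needed. We write $[n]=\{1,\ldots,n\}$ and $|G|=|V(G)|$. Unless stated otherwise, graphs are finite.

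\section{The main result}
\label{mainres}

Let $\mathbf a=(a_0,a_1,\ldots)$ be a sequence of positive integers. For each $k\ge 0$, write down all ordered pairs of elements of $[a_k]$ one after another, and repeat this list forever. This gives a sequence $u_k(0),u_k(1),\ldots$ of period $2a_k^2$ such that each ordered pair equals $(u_k(p),u_k(p+1))$ for some even $p$.

Every positive integer has a unique representation $i=2^k(2p+1)$. We call $k$ the \emph{level} of $i$, and $w(i)=(k,u_k(p))$ its \emph{letter}. Thus $w$ is a Toeplitz sequence \cite{JK69} over an infinite alphabet. Let $D(\mathbf a)$ be the infinite graph on the positive integers in which distinct $i$ and $j$ are adjacent if and only if
$$|i-j|=1\qquad\mbox{or}\qquad w(i)=w(j).$$
Let ${\cal D}(\mathbf a)$ be the class of its finite induced subgraphs. When all $a_k$ equal $1$, this is the class of power graphs.

For a class $\cal C$, let $\cwd_{\cal C}(n)$ be the largest clique-width of a graph in $\cal C$ with at most $n$ vertices. Define $\rwd_{\cal C}(n)$ and $\lcwd_{\cal C}(n)$ in the same way for rank-width and linear clique-width. We have $\rwd_{\cal C}\le\cwd_{\cal C}\le\lcwd_{\cal C}$. We will show that
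\begin{itemize}
\item for every $f(n)=o(n)$ there is $\mathbf a$ such that $\rwd_{{\cal D}(\mathbf a)}(n)\ge f(n)$ for all large $n$ (Section~\ref{seclower}),
\item ${\cal D}(\mathbf a)$ is {\sc wqo} for every $\mathbf a$ (Section~\ref{secwqo}),
\item $\lcwd_{\cal C}(n)=o(n)$ for every {\sc wqo} hereditary class $\cal C$ (Section~\ref{secupper}).
\end{itemize}
Together these statements give our main theorem.

\begin{theorem}\label{main}
Let $f$ be a non-negative function on the positive integers. There exists a hereditary class $\cal C$ that is well-quasi-ordered by induced subgraphs and satisfies $\cwd_{\cal C}(n)\ge f(n)$ for all sufficiently large $n$ if and only if $f(n)=o(n)$. The same is true for rank-width and for linear clique-width.
\end{theorem}

\section{Clique-width can be almost linear in ${\cal D}(\mathbf a)$}
\label{seclower}

The \emph{clique-width} $\cwd(G)$ is the least number of labels with which $G$ can be built by creating labelled vertices, taking disjoint unions, joining all vertices of one label to all vertices of another, and renaming labels. The \emph{linear clique-width} $\lcwd(G)$ is defined likewise, except that each union must add a single vertex.

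For $U\subseteq V(G)$ put $\overline U=V(G)\setminus U$. The \emph{cut-rank} $\rho_G(U)$ is the rank over $GF(2)$ of the submatrix of the adjacency matrix with rows $U$ and columns $\overline U$. Following \cite{LRZ15}, we write $\mu_G(U)$ for the number of distinct rows of this submatrix, so that
$$\rho_G(U)\le\mu_G(U)\le 2^{\rho_G(U)}.$$
Cut-rank changes by at most $1$ when a vertex is deleted or moved to the other side. It is also submodular \cite{OS06}: $\rho_G(U\cap U')+\rho_G(U\cup U')\le\rho_G(U)+\rho_G(U')$.

The \emph{rank-width} $\rwd(G)$ is the least $k$ for which there is a rooted binary tree with leaf set $V(G)$ such that the set of leaves below any node has cut-rank at most $k$. Oum and Seymour \cite{OS06} proved that $\rwd(G)\le\cwd(G)$. Our lower bounds on rank-width use the following standard fact.

\begin{lemma}\label{balanced}
If $Z\subseteq V(G)$ and $|Z|\ge2$, then there is a set $U$ with $\rho_G(U)\le\rwd(G)$ such that each of $U$ and $\overline U$ contains at least $|Z|/3$ vertices of $Z$.
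\end{lemma}

\begin{proof}
Descend from the root of an optimal tree, always moving to a child with the larger number of vertices of $Z$ below it. Stop as soon as this number is at most $2|Z|/3$, and let $U$ be the set of leaves below the current node.
\end{proof}

We also need expanders. There are constants $\gamma>0$ and $m_0\ge2$ such that for every even $m\ge m_0$ some cubic graph $F_m$ on $[m]$ has at least $\gamma m$ edges across every bipartition whose parts both have size at least $m/3$ (see \cite{Bol88}).

\begin{lemma}\label{expander}
Let $k\ge1$, and let $m$ be even with $m_0\le m\le a_k$. Then ${\cal D}(\mathbf a)$ contains a graph with at most $2^{k+2}m$ vertices and rank-width at least $\gamma m/5$.
\end{lemma}

\begin{proof}
For each edge $xy$ of $F_m$ with $x<y$, choose an even $p$ with $u_k(p)=x$ and $u_k(p+1)=y$. Let $I_{xy}$ be the interval of integers from $2^k(2p+1)$ to $2^k(2p+3)$. Its ends have letters $(k,x)$ and $(k,y)$. Any two of these intervals are at distance at least $2^{k+1}$. Let $G$ be the graph induced by their union. Then $|G|=\frac{3m}{2}(2^{k+1}+1)\le2^{k+2}m$.

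Let $Q_x$ be the clique of vertices of $G$ with letter $(k,x)$, and pick $z_x\in Q_x$. Apply Lemma~\ref{balanced} to $Z=\{z_1,\ldots,z_m\}$ to obtain $U$, and put $\rho=\rho_G(U)$. Call a set \emph{split} if it meets both $U$ and $\overline U$.

In each split clique $Q_x$ choose an edge between $U$ and $\overline U$. The ends of these edges are even, and even vertices with different letters are non-adjacent. So the edges form an induced matching, and at most $\rho$ of the cliques are split.

In each split interval $I_{xy}$ choose two consecutive integers on opposite sides. For at least half of these pairs the odd integer lies on the same side. An odd and an even vertex are adjacent only if they are consecutive, so these pairs give an identity submatrix. Hence at most $2\rho$ of the intervals are split.

At least $\gamma m$ edges $xy$ of $F_m$ have $z_x$ and $z_y$ on opposite sides. For each of them one of $Q_x$, $I_{xy}$, $Q_y$ is split. As $F_m$ is cubic, $\gamma m\le3\rho+2\rho$.
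\end{proof}

The loss in Lemma~\ref{expander} depends on $k$ but not on $a_k$. We may therefore stay on each level for as long as we wish.

\begin{theorem}\label{lower}
For every $f(n)=o(n)$ there is a sequence $\mathbf a$ such that $\rwd_{{\cal D}(\mathbf a)}(n)\ge f(n)$ for all sufficiently large $n$.
\end{theorem}

\begin{proof}
Choose $n_1<n_2<\cdots$ so that $n_k\ge2^{k+3}m_0$ and $f(n)\le\gamma n/(5\cdot2^{k+3})$ for all $n\ge n_k$. Put $a_k=n_{k+1}$. Given $n\ge n_1$, take $k$ with $n_k\le n<n_{k+1}$, and let $m$ be the largest even integer not exceeding $n/2^{k+2}$. Then $m_0\le n/2^{k+3}\le m\le a_k$. Lemma~\ref{expander} gives a graph with at most $n$ vertices and rank-width at least $\gamma m/5\ge f(n)$.
\end{proof}

\section{${\cal D}(\mathbf a)$ is WQO by induced subgraphs}
\label{secwqo}

A quasi-order is a \emph{well-quasi-order} if every infinite sequence $x_1,x_2,\ldots$ has terms $x_i\le x_j$ with $i<j$. For the induced subgraph relation this is equivalent to the absence of infinite antichains. A product of finitely many well-quasi-orders is a well-quasi-order. By Higman's lemma \cite{Hig52}, so is the set of finite sequences over a well-quasi-order, where one sequence is below another if it is termwise below one of its subsequences.

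We follow the plan of \cite{LRZ15}. Represent each graph in ${\cal D}(\mathbf a)$ by a fixed set of integers inducing it, and call the maximal intervals of this set its \emph{factors}. Long and short factors are treated separately.

\begin{lemma}\label{long}
For every $G\in{\cal D}(\mathbf a)$ there is $L$ such that $G$ is an induced subgraph of every graph in ${\cal D}(\mathbf a)$ having a factor with at least $L$ vertices.
\end{lemma}

\begin{proof}
Suppose $V(G)\subseteq[n]$. If $i$ has level $k$, then adding a multiple of $2^{k+2}a_k^2$ to $i$ does not change its letter. Let $\pi$ be a common multiple of these numbers for $k\le\log_2n$. For every integer $c\ge0$, the map $i\mapsto c\pi+i$ preserves letters on $[n]$, and hence embeds $G$. Any interval of $L=\pi+n$ positive integers contains the image of one of these maps.
\end{proof}

\begin{lemma}\label{short}
For every $h$, the graphs in ${\cal D}(\mathbf a)$ whose factors have at most $2^h$ vertices are {\sc wqo}.
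\end{lemma}

\begin{proof}
Call a letter $(k,x)$ \emph{high} if $k\ge h$. Only finitely many letters are not high. A factor contains at most one multiple of $2^h$, and so at most one vertex with a high letter. The \emph{type} of a factor is its sequence of letters, with the high letter, if any, replaced by $*$. The set $T$ of possible types is finite.

For a graph $G$, let $v_0(G)\in\mathbb N^T$ count the factors without a high letter according to their types. For each high letter $\alpha$ occurring in $G$, let $v_\alpha(G)\in\mathbb N^T$ count the factors containing $\alpha$. By Higman's lemma, any infinite sequence of our graphs has a term $G$ and a later term $H$ such that $v_0(G)\le v_0(H)$ and $v_\alpha(G)\le v_{\phi(\alpha)}(H)$ for all $\alpha$, where $\phi$ is an injection from the high letters of $G$ to those of $H$.

We can therefore translate the factors of $G$ onto distinct factors of $H$ so that each high letter $\alpha$ becomes $\phi(\alpha)$ and all other letters are preserved. Two vertices have equal letters if and only if their images do. Since factors are maximal intervals, two vertices are consecutive if and only if their images are. Thus $G$ is an induced subgraph of $H$.
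\end{proof}

In an infinite sequence of graphs the sizes of the factors are either unbounded or bounded. Lemma~\ref{long}, applied to the first graph, handles the former case, and Lemma~\ref{short} handles the latter.

\begin{theorem}\label{wqo}
For every $\mathbf a$, the class ${\cal D}(\mathbf a)$ is {\sc wqo} by induced subgraphs.
\end{theorem}

\section{Classes containing large webs are not WQO}
\label{secweb}

We now turn to the upper bound. This section isolates a grid-like configuration that cannot be arbitrarily large in a {\sc wqo} class. It is similar to the pre-coding configurations of \cite{BL21} and the crossings of \cite{DMT24}, but we use no results from those papers. We denote by $\adj(u,v)$ the entries of the adjacency matrix, and all matrices are over $GF(2)$.

Let $r,s\ge1$. An \emph{$(r,s)$-web of order $n$} in a graph consists of a matrix $M$, not necessarily symmetric, that differs from the adjacency matrix by a matrix of rank at most $s$, together with vertices $z^j_{i,t}$ for $i,t\in[n]$ and $0\le j\le r+1$. These vertices need not be distinct. We require that $z^0_{i,t}=x_i$ depends only on $i$, that $z^{r+1}_{i,t}=y_t$ depends only on $t$, and that
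\begin{itemize}
\item[(W1)] $M(z^j_{i,t},z^{j+1}_{i,t})=1$ for $0\le j\le r$;
\item[(W2)] $M(x_{i'},z^1_{i,t})=0$ whenever $i'>i$;
\item[(W3)] $M(z^j_{i,t},z^{j+1}_{i',t'})=0$ whenever $t<t'$ and $1\le j\le r$.
\end{itemize}
By (W1) and (W2), the vertices $x_i$ are distinct. A web is \emph{regular} if $\adj(z^j_{i,t},z^{j'}_{i',t'})$ is determined by $j$, $j'$ and the signs of $i-i'$ and $t-t'$. Restricting $i$ and $t$ to two subsets of equal size gives a web again. By the product Ramsey theorem \cite{GRS}, every web of sufficiently large order restricts in this way to a regular web of any prescribed order.

Inside a regular web we will find a graph of large rank-width whose small induced subgraphs all have small rank-width. Its shape is given by an auxiliary graph in the spirit of layered wheels \cite{ST21}. For $m\ge2$ and $b\ge3$, let $\Gamma=\Gamma(m,b)$ have vertex set $[n]$, where $n=mb^{m+1}$. The \emph{height} of a vertex is the largest $j$ such that $b^j$ divides it. Join each vertex to the next integer and to the next vertex of the same height, when these exist. The maximum degree of $\Gamma$ is at most $4$. Moreover,
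\begin{equation}\label{length}
\mbox{if $uv\in E(\Gamma)$, $u$ has height $j$ and $b^j$ divides $v$, then $|u-v|\le2b^j$.}
\end{equation}
Given a regular $(r,s)$-web of order $n$, let $G_\Gamma$ be the graph induced by the vertices $z^j_{u,v}$ with $u=v$ or $uv\in E(\Gamma)$.

\begin{lemma}\label{global}
$\rwd(G_\Gamma)\ge\frac{m}{6(r+1)}-s$.
\end{lemma}

\begin{proof}
For $a\in[m]$, let $R_a$ be the set of vertices of height $0$ between $(a-1)b^{m+1}$ and $ab^{m+1}$, and let $P_a$ be the set of all vertices of height $a$. These $2m$ sets are disjoint and connected in $\Gamma$, and there is an edge between every $R_a$ and every $P_{a'}$. Pick $u_a\in R_a$, and apply Lemma~\ref{balanced} to $Z=\{x_{u_a}:a\in[m]\}$ to obtain a set $U\subseteq V(G_\Gamma)$.

Linking the sets $R_a$ in pairs through distinct sets $P_{a'}$, we find at least $m/3$ disjoint paths in $\Gamma$, each containing an edge $uv$ with $x_u\in U$ and $x_v\notin U$. Assign to such a path the pair $e=(u,v)$ if $y_v\notin U$, and the pair $e=(v,v)$ otherwise. In both cases $z^0_e$ and $z^{r+1}_e$ lie on opposite sides of the cut. The chosen pairs have distinct first coordinates and distinct second coordinates.

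By the pigeonhole principle, there are an index $j\le r$ and a set $E$ of at least $m/(6(r+1))$ chosen pairs such that the vertices $z^j_e$, $e\in E$, all lie on one side and the vertices $z^{j+1}_e$ all lie on the other. Order $E$ by first coordinates if $j=0$, and by second coordinates otherwise. By (W1)--(W3), the matrix $(M(z^j_e,z^{j+1}_{e'}))_{e,e'\in E}$ is triangular with ones on the diagonal. Hence $U$ has cut-rank at least $|E|-s$.
\end{proof}

\begin{lemma}\label{local}
If $b=4N+3$, then every induced subgraph of $G_\Gamma$ with at most $N$ vertices has rank-width at most $36(r+2)$.
\end{lemma}

\begin{proof}
Let $W$ be the vertex set of the subgraph. For each vertex of $W$ fix one name $z^j_{u,v}$ with $u=v$ or $uv\in E(\Gamma)$. Let $S$ be the set of all lower indices in these names, so $|S|\le2N$.

For each $h\ge0$ we partition $\mathbb Z$ into intervals, called \emph{$h$-blocks}. Each of them contains exactly one multiple of $b^h$, its \emph{centre}, and
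\begin{equation}\label{blocks}
\mbox{every edge of $\Gamma[S]$ between different $h$-blocks joins their centres.}
\end{equation}
The $0$-blocks are singletons. Suppose the $h$-blocks are defined. Strictly between two consecutive multiples of $b^{h+1}$ there are $4N+2$ multiples of $b^h$. Two consecutive ones, say $c$ and $c+b^h$, lie outside $S$. Put a boundary between the $h$-blocks with these centres. The boundaries so chosen define the $(h+1)$-blocks. An edge of $\Gamma[S]$ passing over a boundary joins multiples of $b^h$ and has length at least $3b^h$. By (\ref{length}), both its ends are multiples of $b^{h+1}$. So (\ref{blocks}) holds for $h+1$.

Let $I$ be a union of consecutive $h$-blocks within one $(h+1)$-block. Call a vertex of $S\cap I$ a \emph{gate} if it has a neighbour in $S\setminus I$. By (\ref{length}) and (\ref{blocks}), a gate is either a multiple of $b^{h+1}$, or one of the first two or last two multiples of $b^h$ in $I$. Thus there are at most five gates.

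Let $W(I)$ consist of the vertices $z^j_{u,v}\in W$ with $u\in I$. Each $u$ is the first lower index in at most $5(r+2)$ names, so $u$ is a gate for at most $25(r+2)$ vertices of $W(I)$. For the remaining ones, both $u$ and $v$ belong to $I$. On the other hand, if $z^{j'}_{u',v'}\in W\setminus W(I)$, then $u'\notin I$, and $v'$ is either outside $I$ or a gate. By regularity, the neighbourhood in $W\setminus W(I)$ of a remaining vertex $z^j_{u,v}$ depends only on $j$ and on how $v$ compares with the gates. This leaves at most $11(r+2)$ possibilities. Therefore $W(I)$ has cut-rank at most $36(r+2)$ in $G_\Gamma[W]$.

For large $h$, the $h$-block with centre $0$ contains $[n]$. Assemble each $(h+1)$-block by adding its $h$-blocks from left to right, and assemble each set $W(\{u\})$ by adding its at most $5(r+2)$ vertices one at a time. After empty sets are discarded, this gives a binary tree on $W$ of the required width.
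\end{proof}

\begin{theorem}\label{web}
If, for some fixed $r$ and $s$, the graphs of a hereditary class contain $(r,s)$-webs of arbitrarily large order, then the class is not {\sc wqo}.
\end{theorem}

\begin{proof}
Let $c=36(r+2)$ and fix $m>6(r+1)(c+s)$. By Lemmas~\ref{global} and~\ref{local}, for every $N$ the class contains a graph of rank-width greater than $c$ whose induced subgraphs with at most $N$ vertices have rank-width at most $c$. Hence the class contains arbitrarily large graphs that are minimal subject to having rank-width greater than $c$. They form an infinite antichain.
\end{proof}

\section{Clique-width is sublinear in every WQO class}
\label{secupper}

It is convenient to work with the neighbourhood-width of \cite{Gur06}. Let $\nu(G)$ be the least $k$ for which $V(G)$ has an ordering with $\mu_G(U)\le k$ for every initial segment $U$. We can build $G$ in this order, keeping one label for each neighbourhood in the unbuilt part and a spare label for the new vertex. Thus $\lcwd(G)\le\nu(G)+1$. For any $U\subseteq V(G)$, placing $U$ first and ordering both $G[U]$ and $G-U$ optimally gives
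\begin{align}
\nu(G)&\le\max\{|U|,\ \mu_G(U)+\nu(G-U)\}\le|U|+\nu(G-U),\label{nu1}\\
\nu(G)&\le\mu_G(U)\,\nu(G[U])+\nu(G-U).\label{nu2}
\end{align}

Call a class \emph{thin} if for every $\varepsilon>0$ there is $K$ such that $\nu(G)\le\varepsilon|G|+K$ for all its graphs. A finite union of thin classes is thin. Call a hereditary class \emph{critical} if it is not thin but all its proper hereditary subclasses are.

A {\sc wqo} class has no infinite strictly decreasing chain ${\cal C}_1\supset{\cal C}_2\supset\cdots$ of hereditary subclasses, since graphs $G_i\in{\cal C}_i\setminus{\cal C}_{i+1}$ would violate the definition of {\sc wqo}. So every {\sc wqo} hereditary class that is not thin contains a critical class. Our goal is to show that a critical class cannot be {\sc wqo}. We begin by finding highly connected graphs in it.

\begin{lemma}\label{unbreakable}
Let $\cal C$ be critical. There are a family ${\cal U}\subseteq{\cal C}$ and a non-decreasing function $q$ such that
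\begin{itemize}
\item[(U1)] every graph in $\cal C$ is an induced subgraph of a graph in $\cal U$;
\item[(U2)] if $H\in\cal U$ and $\rho_H(U)\le k$, then $\min\{|U|,|\overline U|\}\le q(k)$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $\delta>0$ such that $\nu(G)-\delta|G|$ is unbounded on $\cal C$. For $n\ge1$, let $G_n$ be a smallest graph in $\cal C$ for which this quantity is at least $n$. Let $U$ be a non-empty set of at most $\delta|G_n|$ vertices of $G_n$. By minimality, $\nu(G_n-U)<\nu(G_n)-\delta|U|$. Since $|U|<\nu(G_n)$, inequality (\ref{nu1}) gives $\mu_{G_n}(U)>\delta|U|$. Consequently,
\begin{equation}\label{gap}
\mbox{if $\rho_{G_n}(U)\le k$, then $|U|\le2^k/\delta$ or $|U|>\delta|G_n|$.}
\end{equation}

Consider sequences of sets $Y_n\subseteq V(G_n)$, with $n$ ranging over an infinite set of integers. Call such a sequence \emph{heavy} if $\rho_{G_n}(Y_n)$ is bounded and $\nu(G_n[Y_n])/|G_n|$ is bounded away from $0$. We start with the heavy sequence $Y_n=V(G_n)$.

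Suppose that, along a subsequence, the graphs $G_n[Y_n]$ have bipartitions of bounded cut-rank in which the sizes of both parts tend to infinity. Both parts then have bounded cut-rank in $G_n$. By (\ref{gap}), both have more than $\delta|G_n|$ vertices for large $n$. By (\ref{nu2}), one of the two parts forms a heavy sequence along a further subsequence, and we replace $Y_n$ by this part. Each replacement removes more than $\delta|G_n|$ vertices, so there are at most $1/\delta$ replacements.

When no replacement is possible, the family $\cal U$ of graphs $G_n[Y_n]$ satisfies (U2) for some $q$. As the sequence is heavy and $|G_n|\to\infty$, this family is not thin. Its hereditary closure is therefore $\cal C$, which is (U1).
\end{proof}

Next we colour the graphs of $\cal C$. Colourings are arbitrary maps from the vertices to a finite set, and induced subgraphs and \emph{copies} of coloured graphs respect the colours. We identify a copy with its vertex set. An \emph{expansion} of $\cal C$ is a hereditary class of coloured graphs, with a common finite set of colours, whose underlying graphs are exactly the graphs of $\cal C$. The proof of the next lemma is a vertex version of the known passage from finite Ramsey degrees to Ramsey expansions \cite{Zuc16,NVT}.

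\begin{lemma}\label{ramsey}
Every critical class $\cal C$ has an expansion $\cal E$, with some number $s$ of colours, such that
\begin{itemize}
\item[(E1)] for every $A\in\cal E$ there is $H\in\cal C$ such that every member of $\cal E$ with underlying graph $H$ contains a copy of $A$;
\item[(E2)] every member of $\cal E$ is contained in a member having at least two vertices of each colour;
\item[(E3)] for every $A\in\cal E$ and every $k$ there is $G\in\cal E$ such that, for each map $\chi:V(G)\to[k]$, there is a copy of $A$ in $G$ in which vertices of the same colour have the same value of $\chi$.
\end{itemize}
\end{lemma}

\begin{proof}
Call an expansion \emph{tight} if, for each of its colours, the underlying graphs of the members avoiding that colour form a proper subclass of $\cal C$. The expansion with one colour is tight. Suppose there is a tight expansion with $m$ colours. Deleting a smallest colour class from a member $G$ leaves a graph in one of $m$ thin classes. By (\ref{nu1}), there is $K$ such that $\nu(G)\le2|G|/m+K$ for all $G\in\cal C$. Since $\cal C$ is not thin, the number of colours in a tight expansion has a maximum $s$.

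Each graph has finitely many colourings with $s$ colours, so the intersection of a chain of expansions is an expansion. By Zorn's lemma, a tight expansion with colour set $[s]$ contains an inclusion-minimal expansion $\cal E$, which is also tight. If (E1) failed for $A$, the members with no copy of $A$ would form a smaller expansion. So (E1) holds.

Any two graphs $H,H'\in\cal C$ are contained in a common graph of $\cal C$. Otherwise $\cal C$ would be the union of its $H$-free and $H'$-free subclasses, both of which are thin. By (E1), any two members of $\cal E$ are contained in a common member. Also, each colour appears at least twice in some member. Otherwise every graph of $\cal C$ could be brought into a fixed thin class by deleting at most one vertex, and $\cal C$ would be thin by (\ref{nu1}). This proves (E2).

Suppose that (E3) fails for $A$ and $k$. Take all $G\in\cal E$ and all maps $\chi$ for which $G$ has no copy of $A$ as in (E3), and give each vertex $v$ the pair consisting of its colour and $\chi(v)$. We obtain an expansion with colour set $[s]\times[k]$. Choose a minimal set $I\subseteq[s]\times[k]$ such that the members using only colours from $I$ still form an expansion. This expansion is tight, so $|I|\le s$. Since $\cal E$ is tight, every element of $[s]$ is the first coordinate of a pair in $I$, and hence of exactly one. In the members using only $I$, the value of $\chi$ is thus a function of the original colour. By (E1), one of these members contains a copy of $A$ with respect to the original colours. This is a contradiction.
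\end{proof}

For a set $X$ of vertices in a coloured graph $G$, let $\cl_G^1(X)$ consist of $X$ and all vertices outside $X$ that have a neighbour and a non-neighbour of the same colour in $X$. Put $\cl^0_G(X)=X$ and $\cl^{r+1}_G(X)=\cl^1_G(\cl^r_G(X))$. These sets can only grow when $X$ is enlarged. The following lemma is the key step: it says that in a {\sc wqo} class they can be kept away from any bounded set of vertices.

\begin{lemma}\label{closure}
Let $\cal C$ be critical and {\sc wqo}, and let $\cal E$ be as in Lemma~\ref{ramsey}. For all $r,m\ge1$ and $B\in\cal E$ there is $A\in\cal E$ with the following property. If $A$ is an induced subgraph of $G\in\cal E$ and $Y$ is a set of at most $m$ vertices of $G$, then $A$ contains a copy $X$ of $B$ with $\cl^r_G(X)\cap Y=\emptyset$.
\end{lemma}

\begin{proof}
We use induction on $r$. For each $r$ it suffices to treat $Y=\{y\}$, because the general case follows by passing to nested copies, one for each vertex of $Y$.

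Let $r=1$. By (E2) we may assume that $B$ has at least two vertices of each colour. Take for $A$ the graph given by (E3) for $B$ and $k=3$. Let $\chi(v)$ record whether $v$ equals $y$, is adjacent to $y$, or neither. The resulting copy $X$ of $B$ does not contain $y$, and $y$ does not distinguish two of its vertices of the same colour. So $y\notin\cl^1_G(X)$.

Now suppose that the lemma holds for $1,\ldots,r$ but fails for $r+1$, $m=1$ and some $B$. Then every $A\in\cal E$ is an induced subgraph of some $G\in\cal E$ having a vertex $y$ such that
\begin{equation}\label{hub}
y\notin\cl^r_G(V(A)),\quad\mbox{but}\quad y\in\cl^{r+1}_G(X)\mbox{ for every copy $X$ of $B$ in $A$.}
\end{equation}
Indeed, let $A'$ be given by the lemma for $r$, $m=1$ and the graph $A$. Take $G$ and $y$ witnessing that $A'$ does not work for $r+1$ and $B$, and then choose a suitable copy of $A$ in $A'$. We will use (\ref{hub}) to construct large $(r,s)$-webs.

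Fix $n$. Let $B_n\in\cal E$ contain $B$ and use all the colours. For $i=n,\ldots,1$, let $B_{i-1}$ be given by the first case of the lemma for the graph $B_i$ and $m=n2^{r+2}$. Starting from $G_0=B_0$, apply (\ref{hub}) repeatedly to obtain $G_0\subseteq G_1\subseteq\cdots\subseteq G_n=G$ and vertices $y_1,\ldots,y_n$, where $(G_{t-1},G_t,y_t)$ plays the role of $(A,G,y)$.

We next choose sets $V(G_0)=A_0\supseteq A_1\supseteq\cdots\supseteq A_n$, where $A_i$ is a copy of $B_i$. Given $A_{i-1}$, pick a copy $X_i\subseteq A_{i-1}$ of $B$. For every $t\in[n]$ we have $y_t\in\cl^{r+1}_{G_t}(X_i)$. Each vertex added by $\cl^1$ is witnessed by two earlier vertices. Hence there is a set $W_{i,t}\subseteq V(G_t)$ with fewer than $2^{r+2}$ vertices such that $y_t\in\cl^{r+1}(X_i)$ already holds in $G[X_i\cup W_{i,t}]$. Choose $A_i\subseteq A_{i-1}$ so that
\begin{equation}\label{avoid}
\cl^1_G(A_i)\cap W_{i,t}=\emptyset\quad\mbox{for all }t\in[n].
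\end{equation}

Finally, select one vertex of each colour in $A_n$. For $u\in V(G)$ let $u^*$ be the selected vertex with the colour of $u$, and define
$$M(u,v)=\adj(u,v)+\adj(u^*,v).$$
This matrix differs from the adjacency matrix by a matrix with at most $s$ distinct rows. Write $u\to v$ if $M(u,v)=1$. The resulting directed graph has two properties.
\begin{itemize}
\item[(a)] If $v$ is adjacent to exactly one of two vertices $u,u'$ of the same colour, then $u\to v$ or $u'\to v$.
\item[(b)] If $A_n\subseteq Z$, $u\in Z$ and $u\to v$, then $v\in\cl^1(Z)$ in every induced subgraph of $G$ containing $Z$ and $v$.
\end{itemize}
By (b) and (\ref{hub}),
\begin{itemize}
\item[(c)] no directed walk of length at most $r$ inside $G_t$ leads from $V(G_{t-1})$ to $y_t$.
\end{itemize}
Tracing back from $y_t$ with the help of (a), we find a directed walk of length at most $r+1$ from $X_i$ to $y_t$ inside $X_i\cup W_{i,t}$. By (c), its length is exactly $r+1$. Write it as
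$$z^0_{i,t}\to z^1_{i,t}\to\cdots\to z^{r+1}_{i,t}=y_t.$$
These walks satisfy (W1). By (c) again, $z^1_{i,t}\notin X_i$, so $z^1_{i,t}\in W_{i,t}$. If $i'>i$, then $X_{i'}\subseteq A_i$, so (b) and (\ref{avoid}) show that there is no arc from $X_{i'}$ to $z^1_{i,t}$. If $t<t'$ and $1\le j\le r$, then an arc $z^j_{i,t}\to z^{j+1}_{i',t'}$ would give a walk of length $r+1-j\le r$ inside $G_{t'}$ from $V(G_{t'-1})$ to $y_{t'}$, contrary to (c). Thus (W3) holds, and so will (W2) once $z^0_{i,t}$ is made independent of $t$.

To achieve this, identify each $X_i$ with $V(B)$ and assign to $(i,t)$ the vertex of $B$ corresponding to $z^0_{i,t}$. By the bipartite Ramsey theorem, this assignment is constant on a product of two sets whose common size tends to infinity with $n$. So the graphs of $\cal C$ contain $(r,s)$-webs of arbitrarily large order, contradicting Theorem~\ref{web}.
\end{proof}

One more tool is needed. For disjoint sets $S,T$ of vertices of a graph $Q$, say that $X$ \emph{separates} them if $S\subseteq X\subseteq V(Q)\setminus T$. Let $\kappa_Q(S,T)$ be the least cut-rank of such a set. The next lemma is the analogue for cut-rank of a standard fact on matroid connectivity (see \cite[Theorem 3.4]{HZ}).

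\begin{lemma}\label{chain}
Suppose that $V(Q)\ne S\cup T$, that $\kappa_Q(S,T)\ge k$, and that $\kappa_{Q-v}(S,T)<k$ for every $v\notin S\cup T$. Then there is a chain $S=X_0\subset X_1\subset\cdots\subset X_p=V(Q)\setminus T$ of sets of cut-rank $k$ in which each step adds one vertex.
\end{lemma}

\begin{proof}
For $v\notin S\cup T$, let $Y_v$ be a separating set of cut-rank less than $k$ in $Q-v$. Both $Y_v$ and $Y_v\cup\{v\}$ have cut-rank exactly $k$ in $Q$. By submodularity, the separating sets of cut-rank $k$ are closed under union and intersection. In particular they include $S$ and $V(Q)\setminus T$. Take a maximal chain of such sets. If $X_{i+1}\setminus X_i$ contained two vertices $u$ and $v$, then one of $Y_v$ and $Y_v\cup\{v\}$, say $Y$, would contain exactly one of them. The set $X_i\cup(Y\cap X_{i+1})$ would then extend the chain.
\end{proof}

We can now complete the proof of the upper bound. Two copies of a highly connected graph will take the place of labels.

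\begin{theorem}\label{upper}
If a hereditary class $\cal C$ is {\sc wqo} by induced subgraphs, then $\lcwd_{\cal C}(n)=o(n)$.
\end{theorem}

\begin{proof}
It suffices to show that $\cal C$ is thin. Suppose not. Passing to a subclass, we may assume that $\cal C$ is critical. Let $\cal U$, $q$, $\cal E$ and $s$ be given by Lemmas~\ref{unbreakable} and~\ref{ramsey}. Put
$$k=s+2q(s)+1\qquad\mbox{and}\qquad d=q(k).$$
Fix $B\in\cal E$ with $|B|\ge2d+2$ whose underlying graph belongs to $\cal U$.

For each $r>2|B|$ we define a graph $Q_r$. Let $A$ be given by Lemma~\ref{closure} for $r$, $B$ and $m=|B|$. By (E1) and (U1), $A$ is contained in some $G\in\cal E$ whose underlying graph belongs to $\cal U$. Let $T_r$ be a copy of $B$ in $A$, and let $S_r$ be a copy with $\cl^r_G(S_r)\cap T_r=\emptyset$. Since $|B|>q(k)$, property (U2) gives $\kappa_G(S_r,T_r)\ge k$. Let $Q_r$ be a minimal induced subgraph of $G$ that contains $S_r\cup T_r$ and satisfies $\kappa_{Q_r}(S_r,T_r)\ge k$.

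Small subgraphs of $Q_r$ do not witness this connectivity:
\begin{itemize}
\item[($*$)] if $W\subseteq V(Q_r)$ and $|W|<r$, then in $Q_r[W]$ some set of cut-rank at most $s$ separates $W\cap S_r$ from $W\cap T_r$.
\end{itemize}
Indeed, $W$ misses one of the $r$ layers $\cl^{j+1}_G(S_r)\setminus\cl^j_G(S_r)$ with $0\le j<r$. For this $j$, vertices of the same colour in $X=W\cap\cl^j_G(S_r)$ have the same neighbours in $W\setminus X$. So $X$ is the required set. As $k>s$ and $r>2|B|$, it follows from ($*$) that $V(Q_r)\ne S_r\cup T_r$. Hence Lemma~\ref{chain} applies to $Q_r$.

We now forget the colours. Choose $r_1<r_2<\cdots$ with $r_{i+1}>|Q_{r_i}|$. Since $\cal C$ is {\sc wqo}, there are $r<r'$ in this sequence such that $Q_r$ is an induced subgraph of $Q_{r'}$. Regard $V(Q_r)$ as a subset of $V(Q_{r'})$, and let $X_0\subset\cdots\subset X_p$ be the chain of Lemma~\ref{chain} in $Q_{r'}$.

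The set $S_r$ induces a graph from $\cal U$. By (U2), each number $|S_r\cap X_i|$ is at most $d$ or at least $|B|-d\ge d+2$. Consecutive numbers differ by at most $1$, so the same alternative holds for all $i$. Taking $i=p$ in the first case and $i=0$ in the second, we see that all but at most $d$ vertices of $S_r$ lie in one of the two sets $T_{r'}$ and $S_{r'}$. The same is true of $T_r$. The disjoint sets $S_r$ and $T_r$ cannot both use the same one, because $2(|B|-d)>|B|$. By the symmetry between $S_r$ and $T_r$ in what follows, we may assume that
$$|S_r\cap S_{r'}|>d\qquad\mbox{and}\qquad|T_r\cap T_{r'}|>d.$$

Apply ($*$) to $Q_{r'}$ and $W=V(Q_r)$. We obtain a set $X$ with $\rho_{Q_r}(X)\le s$ that contains more than $d$ vertices of $S_r$ and avoids more than $d$ vertices of $T_r$. Since $d\ge q(s)$, property (U2) gives $|S_r\setminus X|\le q(s)$ and $|T_r\cap X|\le q(s)$. Moving these vertices to the other side yields a set that separates $S_r$ from $T_r$ in $Q_r$ and has cut-rank at most $s+2q(s)<k$. This contradicts the definition of $Q_r$.
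\end{proof}

Theorems~\ref{lower}, \ref{wqo} and~\ref{upper} together prove Theorem~\ref{main}.

\end{document}
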